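\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ball}{\mathsf B}
\newcommand{\diff}{\mathrm d}
\newcommand{\Diff}{\mathrm D}
\DeclareMathOperator{\hel}{d_H}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

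\title{Density estimation near an unknown manifold:\\
a short proof of the posterior contraction rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berenfeld, Rosa and Rousseau obtained adaptive posterior contraction rates for
location-scale mixtures of Gaussians when the data lie in a thin offset of an unknown
submanifold. We give a short, self-contained proof of their theorem. An analytic partition of
unity cuts the density into pieces that need only one covariance matrix each, and every piece is
deconvolved by an explicit nonnegative formula. The argument uses weaker assumptions and improves
the rate for very thin offsets. It also shows that, for such offsets, one of the original
conditions on the prior must be strengthened.
\end{abstract}

\section{Introduction}

\subsection{Manifold density estimation}

Data recorded in $\bbR^D$ often vary along only $d<D$ directions, up to a small amount of noise.
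One way to model this is to assume that their density $f_0$ is supported within distance $\delta$
of an unknown $d$-dimensional submanifold $M$. The case $\delta=0$ is treated for instance in
\cite{BH}, and posterior consistency for fixed $\delta$ in \cite{MLD}. Berenfeld, Rosa and
Rousseau \cite{BRR} allow $\delta$ to decrease with the sample size, and give $f_0$ a smoothness
$\beta_0$ along $M$ and a smoothness $\beta_\perp\ge\beta_0$ across it. Their main result,
\cite[Thm 3.1]{BRR}, is that suitable mixtures of Gaussians, built without knowledge of $M$,
$\delta$ or the smoothness, have a posterior that contracts in Hellinger distance at the rate
\begin{equation}\label{eq:star}
\ve_n^\star=n^{-\frac{\beta}{2\beta+D}}\vee
\Big(n\,\delta^{\frac{D}{2\alpha_0-\alpha_\perp}}\Big)^{-1/2},
\qquad
\frac D\beta=\frac d{\beta_0}+\frac{D-d}{\beta_\perp},\quad
\alpha_0=\frac\beta{\beta_0},\quad \alpha_\perp=\frac\beta{\beta_\perp},
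\end{equation}
up to a power of $\log n$.

Their proof, the only one we know of, extends the method of \cite{KRV,STG}: smooth $f_0$ with a
Gaussian kernel and cancel the bias recursively. Near a manifold the covariance of the kernel has
to turn with the tangent space, so the smoothing is no longer a convolution. It must be expanded
to high order, corrected, made positive and discretized, each time with a moving covariance.
The entropy is then controlled by slicing the prior as in \cite{CDB}.

\subsection{Our approach and contributions}

We never differentiate a covariance field. The approximation has three steps.
\begin{enumerate}
\item Cover the support by flat ellipsoids. On each one, either $f_0$ is close to a nearly
constant polynomial, or we discard it.
\item Glue these polynomials with normalized Gaussian bumps. Each resulting piece is
analytic, and its relative variation under small complex shifts is small.
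\item Such a piece $F$ is, up to a negligible error, a Gaussian mixture with \emph{one}
covariance. Its mixing density is essentially $\mu\mapsto\bbE\re F(\mu+iV)$ with $V$ Gaussian,
and this is automatically nonnegative.
\end{enumerate}
The Bayesian part also becomes elementary once densities are compared only on a ball that
contains the data. It needs no slicing and no general contraction theorem. Apart from textbook
material, we quote only three standard facts on the reach, stated in Appendix~\ref{app:geo}.
No result of \cite{BRR} is used.

The model, and the choice of thin Gaussians aligned with $M$, are those of \cite{BRR}.
Normalizing bumps by their sum is Shepard's device \cite{Shepard}; Gaussian partitions of unity
are studied in \cite{LMS}, and coverings by slowly varying ellipsoids in
\cite[Sec 1.4]{Hormander}. Undoing a Gaussian convolution by imaginary noise is classical, see
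\cite{Hall,Stefanski}. We discretize by moment matching as in \cite{GV01}, with a $\chi^2$
computation of the kind used in \cite{WY,MWY}. The last step follows the scheme of
\cite{GGV,STG}, with the brackets of \cite{WS} in place of tests. Our contribution is to combine
these tools so that geometry, positivity and discretization can be handled separately.

\subsection{Organisation of the paper}

Section~\ref{sec:model} describes the densities and the priors. Section~\ref{sec:results} states
the results and compares them with \cite{BRR}, and Section~\ref{sec:proofs} proves them.
Appendix~\ref{app:A} contains two routine lemmas. Appendix~\ref{app:B} gives a counterexample and
is not needed for the main theorem.

\subsection{Notations}

We write $\ball(x,r)$ for open Euclidean balls, $M^\delta$ for the set of points at distance at
most $\delta$ from $M$, and $\pr_M$ for the nearest-point projection. The centered Gaussian
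density with covariance $\Sigma$ is $\varphi_\Sigma$, and $\hel(f,g)=\|\sqrt f-\sqrt g\|_2$.
Matrices carry the operator norm. The constants $c,C$, and those implied by $\lesssim$, $\simeq$
and $O(\cdot)$, depend on the fixed parameters of the model and the prior, but never on $n$ or
$\delta$. Throughout, $n$ is large.

\section{Model: distributions concentrated near manifolds}\label{sec:model}

We observe an $n$-sample $\mathcal X_n=(X_1,\dots,X_n)$ from a law $P_0$ with density $f_0$
supported on $M^\delta$. Both $f_0$ and $\delta$ may depend on $n$. We fix
$0<\beta_0\le\beta_\perp$ and set $q=\lceil\beta_\perp\rceil$.

\subsection{Manifold anisotropic H\"older functions}

\textbf{Conditions on $M$.} The set $M$ is a closed submanifold of dimension $1\le d<D$ with
reach at least $\tau$, and $0<\delta\le\tau/2$. For $x_0\in M$, identify $T_{x_0}M$ with $\bbR^d$
and let $\Psi=\exp_{x_0}$ on $\cV=\ball(0,\tau/8)$. These maps are $\beta_M$-H\"older uniformly
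in $x_0$, for some $\beta_M\ge\beta_\perp+3$.

\medskip
Let $N(v)$ be the $D\times(D-d)$ matrix whose columns are the orthonormal normal frame at
$\Psi(v)$ obtained by applying the Gram--Schmidt process to the columns of $\diff\Psi(v)$,
followed by an orthonormal basis of $N_{x_0}M$. The density in the chart at $x_0$ is
\[
\bar f(v,\eta)=\delta^{D-d}f_0\big(\Psi(v)+\delta N(v)\eta\big)\quad\text{for }\|\eta\|\le1,
\]
extended by zero to $\cV\times\bbR^{D-d}$. Put $\beta_i=\beta_0$ for $i\le d$ and
$\beta_i=\beta_\perp$ for $i>d$. The weight of a multi-index $k$ is $[k]=\sum_ik_i/\beta_i$.

\medskip\noindent
\textbf{Conditions on $f_0$.} For some $c_5,\kappa>0$,
\begin{equation}\label{eq:tail}
f_0(x)\lesssim\delta^{-(D-d)}e^{-c_5\|x\|^\kappa}.
\end{equation}
In each chart, the derivatives $\Diff^k\bar f$ with $[k]<1$ exist and are continuous. There is a
function $\bar L$ such that, at every $w$ with $\bar f(w)>0$, they satisfy
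$|\Diff^k\bar f(w)|\le\bar L(w)$ and
\begin{equation}\label{eq:holder}
|\Diff^k\bar f(w')-\Diff^k\bar f(w)|\le\bar L(w)\sum_{i=1}^D|w_i'-w_i|^{\beta_i(1-[k])\wedge1}
\end{equation}
whenever $1-1/\beta_0\le[k]<1$ and $\max_i|w_i'-w_i|^{\beta_i}\le\bar f(w)/\bar L(w)$. Finally,
uniformly in $x_0$,
\begin{equation}\label{eq:moment}
\int_{\bar f>0}\bar\Gamma^2\bar f\lesssim1,\qquad\text{where}\quad
\bar\Gamma=\frac{\bar L}{\bar f}\vee\max_{0<[k]<1}\Big|\frac{\Diff^k\bar f}{\bar f}\Big|^{1/[k]}\ge1 .
\end{equation}

\begin{rem}\label{rem:f}
These conditions are weaker than those of \cite{BRR}. There, $\beta_M\ge\beta_\perp+4$, the
exponent $2$ in \eqref{eq:moment} is replaced by $\omega/\beta>6$, and \eqref{eq:holder} is
required for all $w'$ in $\cV\times\ball(0,\tau/2\delta)$. Our domain is larger, but this is
harmless when $\delta<\tau/2$. Indeed $\bar f$ vanishes on the layer $1<\|\eta\|<\tau/2\delta$,
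and sliding $\eta'$ towards $\eta$ until it enters this layer preserves the left side of
\eqref{eq:holder} and decreases the right side. At the endpoint $\delta=\tau/2$ we read the
smoothness condition as holding across the edge of the support, since otherwise a density with a
jump would count as smooth.

In \cite{BRR}, \eqref{eq:tail} is printed without the factor $\delta^{-(D-d)}$. Integrating that
bound over $M^\delta$ forces $\delta\gtrsim1$. The factor is needed to cover the regime
$\delta\to0$, which is clearly intended there.
\end{rem}

\subsection{Location-scale mixtures of normal priors}

Under the prior $\Pi$, the density is
\[
f_P=\sum_{h\ge1}\pi_h\,\varphi_{\Sigma_h}(\cdot-\mu_h),\qquad\Sigma_h=O_h^\top\Lambda_hO_h,
\]
with $O_h$ orthogonal and $\Lambda_h$ diagonal. The following three ingredients are independent.

\medskip\noindent
\textbf{Weights.} For a Dirichlet process, $\pi_h=V_h\prod_{i<h}(1-V_i)$ with i.i.d.\
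$V_i\sim\mathrm{Beta}(1,A)$. For a mixture of finite mixtures, $(\pi_1,\dots,\pi_K)$ given $K$ is
Dirichlet$(\alpha_K,\dots,\alpha_K)$, the other weights are zero, and
$k\lesssim-\log\Pi(K=k)\lesssim k\log k$ for large $k$. We take the parameter $\alpha_K$ of
\cite{BRR} to be a constant, or more generally to satisfy $K^{-C}\lesssim\alpha_K\lesssim1$.

\medskip\noindent
\textbf{Locations and orientations.} The pairs $(\mu_h,O_h)$ are i.i.d., with a density
$\gtrsim e^{-c_1\|\mu\|^{b_1}}$ with respect to the product of the Lebesgue and Haar measures.

\medskip\noindent
\textbf{Scales.} For small $x$, the smallest eigenvalue satisfies
\begin{equation}\label{eq:small}
\Pi\big(\lambda_{\min}(\Lambda_h)<x\big)\lesssim e^{-c_3x^{-b_3}}.
\end{equation}
In a \emph{partial} mixture, all the $\Lambda_h$ equal one matrix
$\diag(\lambda_1,\dots,\lambda_D)$, whose density satisfies
\begin{equation}\label{eq:partial}
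\pi_\Lambda(\lambda)\gtrsim\exp\Big(-c_2\sum_i\lambda_i^{-a}\Big)\quad\text{for small }\lambda,
\qquad\text{with } a=d/4\text{ or }a=d/2 .
\end{equation}
In a \emph{hybrid} mixture, the $\Lambda_h$ are i.i.d.\ from a random measure $Q_2$. For every
$b>0$ there are $B_0,c_2>0$ such that, for small $x_1,x_2$ with $x_1^2\le x_2$,
\begin{equation}\label{eq:hybrid}
\Pi\Big(Q_2\big([x_1,x_1(1+x_1^b)]^d\times[x_2,x_2(1+x_1^b)]^{D-d}\big)\ge x_1^{B_0}\Big)
\gtrsim e^{-c_2x_1^{-d/2}}.
\end{equation}

These are the conditions of \cite{BRR}, where $a=d/2$, except that we drop all their conditions on
the upper tails of $\mu_h$ and $\Lambda_h$.

\section{Main results}\label{sec:results}

\subsection{Posterior contraction rates}

To an accuracy $\ve$ we attach a tangential length $s$, a normal length $\delta t$, and a number
of cells $\cN(\ve)$:
\begin{equation}\label{eq:st}
t=\ve^{1/\beta_\perp},\qquad s=\ve^{1/\beta_0}\wedge\sqrt{\delta t},\qquad
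\cN(\ve)=s^{-d}t^{-(D-d)}.
\end{equation}
For $\ve\le1$ we have $s\le t\le1$ and $s^2\le\delta t$. The last inequality says that $M$ bends
by no more than the thickness of a cell. The equations $\cN(\ve)=n\ve^2$ and
$(\delta t)^{-d}=n\ve^2$ have the respective solutions
\[
\ve_n=n^{-\frac\beta{2\beta+D}}\vee\big(n\delta^{d/2}\big)^{-\frac{\beta_\perp}{2\beta_\perp+D-d/2}},
\qquad
\ve_n'=\big(n\delta^d\big)^{-\frac{\beta_\perp}{2\beta_\perp+d}}.
\]

\begin{thm}\label{thm:main}
Assume the conditions of Section~\ref{sec:model}, and let
$2p=D/\kappa+3D+3+(1\vee b_1/\kappa)$. For hybrid mixtures, and for partial mixtures with $a=d/4$,
\[
\bbE_0^n\,\Pi\big(\hel(f_P,f_0)\ge\ve_n\log^pn\;\big|\;\mathcal X_n\big)\longrightarrow0 .
\]
For partial mixtures with $a=d/2$, the same holds with $\ve_n\vee\ve_n'$ in place of $\ve_n$.
\end{thm}

\begin{rem}[The rate]
We always have $\ve_n\le\ve_n^\star$. To see this, let
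$u=\delta^{\beta/(2\alpha_0-\alpha_\perp)}\wedge n^{-\beta/(2\beta+D)}\le\ve_n^\star$. Then
$u^{2/\beta_0}\le\delta u^{1/\beta_\perp}$, so $\cN(u)=u^{-D/\beta}=n(\ve_n^\star)^2$. As $\cN$ is
decreasing, $\cN(\ve_n^\star)\le n(\ve_n^\star)^2$, which is the claim. If $\delta=n^{-\gamma}$
with $\gamma>(2\alpha_0-\alpha_\perp)/(2\beta+D)$, then $u$ is smaller than $\ve_n$ by a power of
$n$, and therefore $\ve_n$ is smaller than $\ve_n^\star$ by a power of $n$.
\end{rem}

\begin{rem}[The logarithm]
In \cite{BRR}, $p$ is said to depend on $D$, $\kappa$ and $\beta$. Ours depends on $D$ and
$\kappa$ and, when $b_1>\kappa$, also on $b_1$. This is because the prior is only known to give
mass $e^{-CR^{b_1}}$ to a unit ball at distance $R\simeq\log^{1/\kappa}n$. The prior mass bound of
\cite{BRR} incurs the same cost without displaying it.
\end{rem}

\begin{rem}[Partial mixtures]\label{rem:partial}
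We have $\ve_n'\lesssim\ve_n$ as soon as $\delta\gtrsim n^{-(\alpha_0-\alpha_\perp)/(2\beta+D)}$,
and in particular when $\delta\gtrsim1$. So, with the tail condition as printed in \cite{BRR},
Theorem~\ref{thm:main} gives the rate \eqref{eq:star} for all their priors. When $\delta\to0$, it
gives \eqref{eq:star} or better for all hybrid mixtures, and for all partial mixtures with
$a=d/4$. The latter include the prior recommended in \cite{BRR}, under which the
$\lambda_i^{1/4}$ are inverse Gamma. In the remaining case the term $\ve_n'$ cannot be removed, by
the next proposition, and \eqref{eq:star} can fail.
\end{rem}

\begin{prp}\label{prp:sharp}
Let $\delta=n^{-\gamma}$ with $0<\gamma<1/d$, and suppose that $\ve_n'\ge\ve_n$. Consider a partial
mixture with $\pi_\Lambda\propto\exp(-\sum_i(\lambda_i^{-d/2}+\lambda_i))$. There are $p'>0$ and
densities $f_0=f_{0,n}$ satisfying the conditions of Section~\ref{sec:model} such that
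$\bbE_0^n\,\Pi(\hel(f_P,f_0)\le\ve_n'\log^{-p'}n\mid\mathcal X_n)\to0$.
\end{prp}

For instance, if $D=4$, $d=3$, $\beta_0=\beta_\perp=1/20$ and $\gamma=5/41$, then
$\ve_n'=n^{-13/1271}$ is much larger than $\ve_n^\star=n^{-1/82}$. In this example $f_0$ meets all
the assumptions of \cite{BRR}, with their tail condition normalized as in \eqref{eq:tail}.

\subsection{Approximating $M$-anisotropic densities}

Let $\ve\to0$ be a sequence with $\cN(\ve)\le n\ve^2$. Then $\ve\ge n^{-1/2}$, $s\ge1/n$ and
$\delta\ge\delta t\ge n^{-2}$. By \eqref{eq:tail} we can choose $R\simeq\log^{1/\kappa}n$ such that
\[
\Omega=\{x\in M^\delta:\|x\|\le R\}\quad\text{satisfies}\quad P_0(\Omega^c)\le n^{-2}.
\]

\begin{thm}\label{thm:approx}
There are $r\simeq\log^{-3/2}n$ and a probability density
$g=\sum_{k=1}^mp_k\varphi_{\Sigma_k^*}(\cdot-\mu_k^*)$ such that:
\begin{enumerate}
\item[i)] $m\lesssim\cN(\ve)R^D\log^{3D}n$, and $\|\mu_k^*\|\le R+1$ for all $k$;
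\item[ii)] $\Sigma_k^*=(O_k^*)^\top\Lambda^*O_k^*$, with $O_k^*$ orthogonal and
$\Lambda^*=\diag\big((rs)^2\Id_d,(r\delta t)^2\Id_{D-d}\big)$;
\item[iii)] $\hel(f_0,g)^2\lesssim\ve^2R^D$, and $f_0\le e^{C\log^3n}g$ on $\Omega$.
\end{enumerate}
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\ve$ be $\ve_n$ or $\ve_n\vee\ve_n'$, according to the prior. Put $\bar\ve=\ve\log^pn$ and
$\xi_n=n\ve^2\log^{2p-2}n$. We may assume $\bar\ve\le2$, since otherwise there is nothing to prove.
Then $\ve\to0$ and $\log n\le\xi_n\le n$. Take $g$ from Theorem~\ref{thm:approx}. Removing or
splitting atoms, we may assume that all $p_k>0$ and that $m\ge\log n$.

Let $f=f_0\ind_\Omega/P_0(\Omega)$. The laws of $n$-samples from $f$ and from $f_0$ are within
$1/n$ in total variation, and $\hel(f,f_0)\le2/n$. We may therefore suppose that the data come from
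$f$, and bound the posterior mass of $\{\hel(f_P,f)\ge\bar\ve/2\}$. For a function $u$, write
$\mathcal L(u)=\prod_i(u/f)(X_i)$.

\paragraph{Step 1: prior mass.}
Let $\cU$ be the event that, for all $k\le m$,
\[
\pi_k\ge(1-\tfrac1n)p_k,\qquad
\|\mu_k-\mu_k^*\|\vee\|O_k-O_k^*\|\le n^{-6},\qquad
\Lambda^*\le\Lambda_k\le(1+n^{-6})\Lambda^*.
\]
We claim that $-\log\Pi(\cU)=o(\xi_n)$. Since $m(\log n+R^{b_1})=o(\xi_n)$, the locations and
orientations have an acceptable cost.

For the weights put $\theta=1/(nm)$. In the Dirichlet process case, let
$v_k=p_k/\sum_{i\ge k}p_i$ and ask that $V_k\in(1-\theta)v_k+[0,\theta]$ for $k\le m$. Then
$V_k\ge(1-\theta)v_k$ and $1-V_k\ge(1-\theta)(1-v_k)$, so $\pi_k\ge(1-\theta)^mp_k\ge(1-1/n)p_k$.
Each of these $m$ independent events has probability $\gtrsim\theta^{A\vee1}$. In the finite case,
ask that $K=m$ and that $\pi=(1-\theta)(p_k)_k+\theta u$ for some $u$ in the unit simplex. Given
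$K=m$, this has probability at least $\theta^{m\alpha_m}$ if $\alpha_m\ge1$, because
$\pi_k\ge\theta u_k$. It has probability at least $(\theta\alpha_m)^m/(2\,m!)$ if $\alpha_m<1$,
because the Dirichlet density then exceeds $\alpha_m^m/2$. In all cases the weights cost
$O(m\log n)$.

For the scales put $x_1=(rs)^2$ and $x_2=(r\delta t)^2$. Both are small, both are at least
$r^2n^{-4}$, and $x_1^2\le x_2$. In the hybrid case
$s^{-D}\ge\cN(\ve_n)\ge n^{D/(2\beta+D)}$, so $x_1^b\le n^{-6}$ for $b=3(2\beta+D)$. By
\eqref{eq:hybrid} the cost is $O(m\log n+r^{-d}s^{-d})$. In the partial case, by
\eqref{eq:partial}, it is $O(\log n+r^{-d}s^{-d}+r^{-d}(\delta t)^{-2a})$. Now $s^{-d}\le n\ve^2$.
Also $(\delta t)^{-2a}\le n\ve^2$: for $a=d/4$ because $\delta t\ge s^2$, and for $a=d/2$ because
$\ve\ge\ve_n'$. This proves the claim.

\paragraph{Step 2: the denominator.}
On $\cU$ and for $x\in\Omega$, the logarithms of $\varphi_{\Sigma_k}(x-\mu_k)$ and
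$\varphi_{\Sigma_k^*}(x-\mu_k^*)$ differ by $O(R^2r^{-2}n^{-2})\le1/n$. Hence $f_P\ge(1-2/n)g$ on
$\Omega$, and $\mathcal L(f_P)\gtrsim\mathcal L(g)$.

For all $u\ge0$ we have $u\log u-u+1\le(5+4\log_+u)(\sqrt u-1)^2$. (Use $\log u\le2(\sqrt u-1)$
when $u\le4$, and $u\le4(\sqrt u-1)^2$ otherwise.) Taking $u=f/g$, integrating against $g$ and
using Theorem~\ref{thm:approx} iii), we get
\[
n\KL(f,g)\lesssim n\ve^2R^D\log^3n=o(\xi_n).
\]
The variable $Y=-\log\mathcal L(g)$ has mean $n\KL(f,g)$, and $\bbE Y_-\le\bbE e^{-Y}\le1$. By
Markov's inequality, $\bbP(Y>\xi_n)\to0$. So, with probability tending to one,
\begin{equation}\label{eq:evidence}
\int\mathcal L(f_P)\,\diff\Pi\ge e^{-2\xi_n}.
\end{equation}
As $\bbE\mathcal L(f_P)\le1$, it follows that \emph{events of prior mass $O(e^{-3\xi_n})$ have
posterior mass tending to zero in probability.}

\paragraph{Step 3: the numerator.}
Let $H=\lceil C\xi_n\rceil$ and $\underline\lambda=n^{-2/b_3}$, and define
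\[
\cF=\Big\{\Sigma_h\ge\underline\lambda\Id\text{ for all }h\le H,\quad
\sum_{h>H}\pi_h\det\Sigma_h^{-1/2}\le n^{-3}\Big\}.
\]
Both priors on the weights satisfy $\bbE\sum_{h>H}\pi_h\lesssim e^{-cH}$, and
$\bbE\det\Sigma_h^{-1/2}\lesssim1$ by \eqref{eq:small}. Thus
$\Pi(\cF^c)\lesssim He^{-c_3n^2}+n^3e^{-cH}\lesssim e^{-3\xi_n}$ when $C$ is large, and we may
ignore $\cF^c$.

Consider the restrictions to $\Omega$ of the functions $\varphi_\Sigma(\cdot-\mu)$ with
$\Sigma\ge\underline\lambda\Id$, and let $b$ be a large constant. If $\|\Sigma\|>n^b$, the function
is at most $\underline\lambda^{-(D-1)/2}n^{-b/2}\le n^{-3}$. If $\|\Sigma\|\le n^b<\|\mu\|$, it is
at most $\underline\lambda^{-D/2}e^{-n^b/8}\le n^{-3}$. The remaining $(\mu,\Sigma)$ form a convex
set of polynomial diameter, on which the function is $n^C$-Lipschitz in the parameter. These
restrictions therefore have an $n^{-3}$-net of cardinality $n^C$ in supremum norm.

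Round the first $H$ weights to multiples of a small power of $1/n$, drop the other components, and
add the constant $3n^{-3}$. This gives $e^{O(H\log n)}$ functions $u$ such that every $f_P$ in
$\cF$ satisfies $f_P\le u\le f_P+6n^{-3}$ on $\Omega$ for one of them. If
$\hel(f_P,f)\ge\bar\ve/2$, the Cauchy--Schwarz inequality yields
\[
\int\sqrt{uf}\le\int\sqrt{f_Pf}+\Big(\int_\Omega(u-f_P)\Big)^{1/2}\le1-\frac{\bar\ve^2}8+\frac1n .
\]
Markov's inequality for $\mathcal L(u)^{1/2}$ then gives
$\bbP(\mathcal L(u)>e^{-n\bar\ve^2/8})\le e^{1-n\bar\ve^2/16}$. Since
$n\bar\ve^2=\xi_n\log^2n\gg H\log n$, a union bound shows that, with probability tending to one,
$\mathcal L(f_P)\le e^{-n\bar\ve^2/8}$ for all such $f_P$. By \eqref{eq:evidence}, their posterior
mass is at most $e^{2\xi_n-n\bar\ve^2/8}\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:approx}}

Choose a maximal $\tau/32$-separated subset of $M\cap\ball(0,R+\tau)$. It has $O(R^D)$ points.
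Assign to each $y\in\Omega$ the chart at the first of these points that lies within $\tau/32$ of
$\pr_My$. Denote by $\Phi$ the inverse of $(v,\eta)\mapsto\Psi(v)+\delta N(v)\eta$ in that chart.
By Lemma~\ref{lem:chart}, $\Phi$ is defined on $\ball(y,\tau/200)$, where
$f_0=\delta^{-(D-d)}\bar f\circ\Phi$. Let $T_y$ and $N_y$ be the tangent and normal spaces at
$\pr_My$, and set
\[
A_y=s\pr_{T_y}+\delta t\pr_{N_y},\qquad E_y(\rho)=\{y+A_yz:\|z\|\le\rho\}.
\]
For fixed $\rho$, the diameter of these ellipsoids tends to zero. The next two lemmas contain all
the geometry that we need.

\begin{lem}\label{lem:cells}
Fix $\rho>0$. Let $y\in\Omega$ and $\Phi(y)=(v,\eta)$.
\begin{enumerate}
\item[i)] If $x\in E_y(\rho)$ and $\Phi(x)=(v',\eta')$, then $\|v'-v\|\lesssim s$ and
$\|\eta'-\eta\|\lesssim t$.
\item[ii)] If $x\in\Omega$ and $E_x(3)$ meets $E_y(3)$, then $\|A_x^{-1}A_y\|\lesssim1$.
\item[iii)] There are $J\lesssim R^D\cN(\ve)$ points $y_j\in\Omega$ such that the $E_{y_j}(1)$
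cover $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x$ in the chart of $y$, with $\Phi(x)=(v',\eta')$, Taylor's formula gives
\begin{equation}\label{eq:diff}
x-y=\underbrace{\diff\Psi(v)(v'-v)}_{\in T_y}+\underbrace{\delta N(v)(\eta'-\eta)}_{\in N_y}
+O\big(\|v'-v\|^2+\delta\|\eta'\|\,\|v'-v\|\big).
\end{equation}

i) Write $x=y+x_T+x_N$ with $x_T\in T_y$ and $x_N\in N_y$. The points $y$ and $y+x_N$ have the same
projection, so $\|\pr_Mx-\pr_My\|\le4\rho s$ and $\|v'-v\|\lesssim s$. Projecting \eqref{eq:diff} on
$N_y$ gives $\delta\|\eta'-\eta\|\lesssim\delta t+s^2+\delta s(1+\|\eta'-\eta\|)$. As $s\to0$,
$s\le t$ and $s^2\le\delta t$, the claim follows.

ii) By the same argument applied to a common point, $\|\pr_Mx-\pr_My\|\le24s$. Since
$\pr_{N_y}=N(v)N(v)^\top$, we get $\|\pr_{N_x}-\pr_{N_y}\|\lesssim s$. Now
$A_y-A_x=(\delta t-s)(\pr_{N_y}-\pr_{N_x})$, so
\[
\|A_x^{-1}A_y-\Id\|\lesssim s\,\frac{s\vee\delta t}{s\wedge\delta t}
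=\frac{s^2}{\delta t}\vee\delta t\lesssim1 .
\]

iii) In each chart, cut $\cV\times\{\|\eta\|\le1\}$ into $O(\cN(\ve))$ boxes of diameter $cs$ in $v$
and $ct$ in $\eta$. If $x$ and $y$ are assigned to this chart and lie in the same box, the
remainder in \eqref{eq:diff} is $O(c(s^2+\delta s))=O(c(s\wedge\delta t))$. Hence $x\in E_y(1)$ if
$c$ is small. Keep one such point in each box that contains one.
\end{proof}

For $y\in\Omega$, put $\Gamma(y)=\bar\Gamma(\Phi(y))$ in the chart of $y$ if $f_0(y)>0$, and
$\Gamma(y)=\infty$ otherwise, with the convention $\infty\cdot0=0$. Summing \eqref{eq:moment} over
the charts, whose Jacobians are $O(\delta^{D-d})$, gives
\begin{equation}\label{eq:Gamma}
\int_\Omega\Gamma^2f_0\lesssim R^D.
\end{equation}

\begin{lem}\label{lem:poly}
For each fixed $\rho$ there is $c_\rho>0$ with the following property. If $y\in\Omega$ and
$\ve\Gamma(y)\le c_\rho$, then there is a polynomial $Q$ of degree at most $q^2$ such that, on
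$E_y(\rho)$,
\[
|f_0-Q|\lesssim\ve\Gamma(y)f_0(y),\qquad\text{and both $f_0$ and $Q$ lie in }
\big[\tfrac12f_0(y),2f_0(y)\big].
\]
\end{lem}

\begin{proof}
Let $w=\Phi(y)$, and let $\cT(w')=\sum_{[k]<1}\Diff^k\bar f(w)(w'-w)^k/k!$. Take $x\in E_y(\rho)$
and $w'=\Phi(x)$. By Lemma~\ref{lem:cells} i), $|w_i'-w_i|^{\beta_i}\le C\ve$ for all $i$, and
$C\ve\le\bar f(w)/\bar L(w)$ if $c_\rho$ is small. Lemma~\ref{lem:taylor} and the definition of
$\bar\Gamma$ give
\[
|\bar f(w')-\cT(w')|\lesssim\ve\bar L(w)\le\ve\Gamma(y)\bar f(w),\qquad
|\cT(w')-\bar f(w)|\lesssim\bar f(w)\sum_{0<[k]<1}(\ve\Gamma(y))^{[k]}.
\]
Let $\widetilde\Phi$ be the Taylor polynomial of $\Phi$ at $y$ of degree $q$. The derivatives of
$\Phi$ of order $q+1$ are $O(1/\delta)$, so
\[
\|\Phi(x)-\widetilde\Phi(x)\|\lesssim\delta^{-1}(s+\delta t)^{q+1}
\lesssim s^{q-1}t+t^{q+1}\lesssim t^q\le\ve .
\]
The coefficients of $\cT$ are bounded by $\bar L(w)$, so replacing $\Phi(x)$ by $\widetilde\Phi(x)$
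changes $\cT$ by $O(\ve\bar L(w))$. Take $Q=\delta^{-(D-d)}\cT\circ\widetilde\Phi$ and $c_\rho$
small enough.
\end{proof}

The third lemma is the deconvolution step. It does not involve the manifold.

\begin{lem}\label{lem:deconv}
Let $\ell\ge1$, $0<\varrho\le1/2$, $r=\varrho/(2\sqrt\ell)$ and $B=\{z\in\bbR^D:\|z\|\le3\}$. Let
$F$ be holomorphic near $\{z+\zeta:z\in B,\ \zeta\in\bbC^D,\ \|\zeta\|\le\varrho\}$. Suppose that,
for all such $z$ and $\zeta$,
\[
0\le F(z)\le1,\qquad F(z)\le e^{-\ell}\ \text{ if }\|z\|\ge2,\qquad|F(z+\zeta)-F(z)|\le F(z).
\]
Then there is a nonnegative measure $\nu$ on $B$, with $O(r^{-2D})$ atoms, such that
$\|F\ind_B-\varphi_{r^2\Id}*\nu\|_1\lesssim e^{-\ell}$. The constants depend only on $D$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi_{r^2\Id}$. Let $U,V$ be independent with density $\varphi$, and let
$W=U+iV$. As $\bbE e^{\|W\|^2/4r^2}=2^D$, we have $\bbP(\|W\|>\varrho)\le2^De^{-\ell}$. Define
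\[
\psi(\mu)=\ind_B(\mu)\,\bbE\big[\re F(\mu+iV)\,\ind_{\|V\|\le\varrho}\big].
\]
The last hypothesis gives $0\le\psi\le2F\ind_B$. The law of $W$ is invariant under
$W\mapsto e^{i\theta}W$. So the mean value property yields, for $z\in B$,
\[
\bbE\big[F(z+W)\ind_{\|W\|\le\varrho}\big]=F(z)\,\bbP(\|W\|\le\varrho).
\]
If $\|z\|\le5/2$, then
\[
\varphi*\psi(z)=\bbE\big[\re F(z+W)\,\ind_B(z+U)\,\ind_{\|V\|\le\varrho}\big]=F(z)+O(e^{-\ell}),
\]
because the integrand lies in $[0,2]$ and both indicators equal $1$ when $\|W\|\le\varrho$. On
$\{\|z\|>5/2\}$, the function $F\ind_B$ has mass $O(e^{-\ell})$. So does $\varphi*\psi$, whose mass
there is at most $\int_{\|\mu\|\ge2}\psi+\bbP(\|U\|>1/2)\int\psi$. Hence
$\|F\ind_B-\varphi*\psi\|_1\lesssim e^{-\ell}$.

Let $k=\lceil30/r^2\rceil$. By Carath\'eodory's theorem, there is a nonnegative measure $\nu$ on
$B$, with at most $k^D$ atoms, that has the same moments of degree less than $k$ as $\psi$. The
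signed measure $\sigma=\psi\,\diff\mu-\nu$ has total variation $O(1)$. By the Cauchy--Schwarz
inequality,
\[
\|\varphi*\sigma\|_1^2\le\int\frac{(\varphi*\sigma)^2}\varphi
=\iint e^{\langle\mu,\mu'\rangle/r^2}\diff\sigma(\mu)\,\diff\sigma(\mu')
\lesssim\sum_{j\ge k}\frac{(9/r^2)^j}{j!}\le2^{-k}e^{18/r^2}\le e^{-2\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take the points $y_j$ of Lemma~\ref{lem:cells} iii), and note that $J\le n^2$. Write
$A_j=A_{y_j}$, $E_j=E_{y_j}(3)$ and $\ell=4\log n$.

\emph{Step 1: a partition of unity.} Set
\[
G_j(x)=e^{-\ell\|A_j^{-1}(x-y_j)\|^2},\qquad
S_j=e^{-2\ell}+\sum_{i:\,E_i\cap E_j\ne\emptyset}G_i,\qquad
\chi_j=\ind_{E_j}\frac{G_j}{S_j}.
\]
Let $S=\sum_iG_i\ind_{E_i}$. Since $G_i\le e^{-9\ell}$ outside $E_i$, we have
$S\le S_j\le S+2e^{-2\ell}$ on $E_j$. Moreover $S\ge e^{-\ell}$ on $\Omega$. Therefore
\begin{equation}\label{eq:pou}
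\sum_j\chi_j\le1\ \text{ everywhere},\qquad\sum_j\chi_j\ge1-2e^{-\ell}\ \text{ on }\Omega .
\end{equation}

\emph{Step 2: gluing.} By Lemma~\ref{lem:cells} ii), there is a constant $\rho$ such that
$E_j\subset E_x(\rho)$ for all $x\in\Omega\cap E_j$. Let $\Gamma_j=\inf_{\Omega\cap E_j}\Gamma$,
and call $j$ \emph{good} if $\ve\Gamma_j\le c_\rho/2$. In that case choose $x_j\in\Omega\cap E_j$
with $\Gamma(x_j)\le2\Gamma_j$, and let $Q_j$ be the polynomial given by Lemma~\ref{lem:poly} at
$x_j$. Otherwise put $Q_j=0$. In both cases
\[
0\le Q_j\le4f_0\ \text{ on }E_j,\qquad|f_0-Q_j|\lesssim\ve\Gamma f_0\ \text{ on }\Omega\cap E_j .
\]
By \eqref{eq:pou}, the function $g_1=\sum_j\chi_jQ_j$ satisfies $0\le g_1\le4f_0$ everywhere and
$|f_0-g_1|\lesssim\ve\Gamma f_0$ on $\Omega$. With \eqref{eq:Gamma}, this gives
\[
\hel(f_0,g_1)^2\le\int_{\Omega\cap\{f_0>0\}}\frac{(f_0-g_1)^2}{f_0}+5P_0(\Omega^c)\lesssim\ve^2R^D.
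\]

\emph{Step 3: deconvolution.} For good $j$, we apply Lemma~\ref{lem:deconv} to
\[
F_j(z)=\frac1{2f_0(x_j)}\,\frac{Q_jG_j}{S_j}(y_j+A_jz).
\]
On $B$ we have $0\le F_j\le1$, and $F_j(z)\le e^{-4\ell}/e^{-2\ell}\le e^{-\ell}$ if $\|z\|\ge2$.
Now replace $z\in B$ by $z+\zeta$, with $\zeta\in\bbC^D$ and $\|\zeta\|\le1/\ell$.
\begin{itemize}
\item The polynomial $Q_j(y_j+A_j\,\cdot)/f_0(x_j)$ has bounded degree and takes values in
$[1/2,2]$ on $B$. Its coefficients are thus bounded, and it is multiplied by $1+O(\|\zeta\|)$.
\item If $E_i$ meets $E_j$, then $A_i^{-1}A_j$ and $A_i^{-1}(y_j+A_jz-y_i)$ are bounded, by
Lemma~\ref{lem:cells} ii). So the entire extension of $G_i$ is multiplied by $1+O(\ell\|\zeta\|)$.
\item The same is then true of $S_j$, because it is a sum of positive terms at real points.
\end{itemize}
Hence the hypotheses of Lemma~\ref{lem:deconv} hold with $\varrho=c/\ell$, for a small $c$ that does
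not depend on $j$, and $r\simeq\ell^{-3/2}$. Return to the variable $x=y_j+A_jz$. We obtain a
nonnegative combination of $O(\ell^{3D})$ Gaussians, with covariance $r^2A_j^2$ and means in $E_j$,
whose $L^1$ distance to $\chi_jQ_j$ is
\[
\lesssim e^{-\ell}f_0(x_j)\det A_j\lesssim e^{-\ell}\int_{E_j}f_0\le n^{-4}.
\]

\emph{Step 4: normalization.} Let $g_2$ be the sum of these combinations and of
$n^{-4}\sum_{j\le J}\varphi_{r^2A_j^2}(\cdot-y_j)$, and let $g=g_2/\int g_2$. Then i) and ii) hold.
We have $\hel(g_1,g_2)^2\le\|g_1-g_2\|_1\lesssim n^{-2}$ and
$\hel(g_2,g)=|1-(\int g_2)^{1/2}|\le\hel(f_0,g_2)$. This proves the first part of iii). Finally,
$\int g_2\lesssim1$, and each $x\in\Omega$ lies in some $E_{y_j}(1)$. So
$g(x)\gtrsim n^{-4}\delta^{-(D-d)}e^{-1/(2r^2)}$, and the second part follows from \eqref{eq:tail}.
\end{proof}

\section{Discussion}

The manifold enters the proof only through Lemmas~\ref{lem:cells} and~\ref{lem:poly}. The rest
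applies to any density that is close to a polynomial on each member of a slowly varying family of
congruent ellipsoids. This is why $s$ and $t$ can be chosen separately, which accounts for the
improved rate. The authors of \cite{BRR} ask whether the second term of \eqref{eq:star} is optimal,
and Theorem~\ref{thm:main} shows that it is not. We do not claim that the second term of $\ve_n$ is
minimax, and we have not tried to optimize the power of the logarithm.

\appendix

\section{Some facts on charts and Taylor expansions}\label{app:A}

\subsection{The geometry of submanifolds with bounded reach}\label{app:geo}

We use three known facts about a closed submanifold with reach at least $\tau$.
\begin{enumerate}
\item[(a)] The map $\pr_M$ is single-valued and $4$-Lipschitz on $M^{3\tau/4}$, and $\pr_M(x+u)=x$
for $x\in M$ and $u\in N_xM$ with $\|u\|<\tau$ \cite[Thm 4.8]{Federer}.
\item[(b)] On $\cV$ we have $\|\diff\Psi(v)-\diff\Psi(0)\|\le5\|v\|/(4\tau)\le1/2$
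\cite[Lem 1]{AL}.
\item[(c)] If $x,x'\in M$ and $\|x-x'\|\le\tau/2$, their geodesic distance is at most $2\|x-x'\|$
\cite[Prp 6.3]{NSW}.
\end{enumerate}

\begin{lem}\label{lem:chart}
The map $(v,u)\mapsto\Psi(v)+N(v)u$ is a diffeomorphism from $\cV\times\ball(0,3\tau/4)$ onto an
open set. This map and its inverse have derivatives of orders $1,\dots,q+1$ bounded uniformly in
$x_0$. The image contains $\ball(y,\tau/200)$ whenever $y\in M^{\tau/2}$ and
$\|\pr_My-x_0\|\le\tau/32$.
\end{lem}

\begin{proof}
By (b), $\Psi^{-1}$ is $2$-Lipschitz, and the Gram--Schmidt process defining $N(v)$ is applied
within distance $1/2$ of an orthogonal matrix. So $N$ is a smooth function of $\diff\Psi$ with
bounded derivatives. As $q+2<\beta_M$, this bounds the derivatives of the map. By (a), its inverse
is given by $v=\Psi^{-1}(\pr_Mx)$ and $u=N(v)^\top(x-\pr_Mx)$, which is Lipschitz. The differential
therefore has a bounded inverse, and the inverse function theorem gives the remaining bounds.
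Finally, if $x\in\ball(y,\tau/200)$, then $d(x,M)<3\tau/4$ and $\|\pr_Mx-x_0\|<\tau/16$ by (a).
Thus $\pr_Mx\in\Psi(\cV)$ by (c), and $x$ lies in the image.
\end{proof}

\subsection{Taylor expansion of $M$-anisotropic H\"older functions}

\begin{lem}\label{lem:taylor}
If $\bar f(w)>0$ and $\max_i|w_i'-w_i|^{\beta_i}\le\epsilon\le\bar f(w)/\bar L(w)$, then
\[
\Big|\bar f(w')-\sum_{[k]<1}\Diff^k\bar f(w)\frac{(w'-w)^k}{k!}\Big|\lesssim\epsilon\bar L(w).
\]
\end{lem}

\begin{proof}
Write $w=(v,\eta)$, $w'=(v',\eta')$ and $k=(i,j)\in\mathbb N^d\times\mathbb N^{D-d}$. Expand
$\bar f(v',\cdot)$ at $\eta$ by the Taylor--Lagrange formula, with last terms of order $|j|=q-1$.
For each $|j|<q-1$, expand in the same way $\Diff^{(0,j)}\bar f(\cdot,\eta)$ at $v$, with last
terms of the largest order $|i|$ for which $[(i,j)]<1$. This produces exactly the terms with
$[k]<1$, except that in the last terms $\Diff^k\bar f$ is evaluated at an intermediate point $w''$.

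In the first expansion the last terms have $1-[k]\le1/\beta_\perp\le1/\beta_0$. In the second they
have $1-[k]\le1/\beta_0$, and $w''$ differs from $w$ only in the first $d$ coordinates. In both
cases \eqref{eq:holder} applies, and the truncation at $1$ is inactive in every coordinate that
moves. Hence $|\Diff^k\bar f(w'')-\Diff^k\bar f(w)|\lesssim\bar L(w)\epsilon^{1-[k]}$. Since
$|(w'-w)^k|\le\epsilon^{[k]}$, the result follows.
\end{proof}

\section{Proof of Proposition~\ref{prp:sharp}}\label{app:B}

Let $M=\bbR^d\times\{0\}$, $\kappa=1$, $\phi(v)=e^{-\sqrt{1+\|v\|^2}}$ and
$\mathsf K(\eta)=(1-\|\eta\|^2)_+^\vartheta$, where $\vartheta\ge\beta_\perp$ and
$\vartheta>2\beta_\perp-1$. For $0<u\le1$, consider the density
\[
f_0(v,\delta\eta)\propto\phi(v)\,\mathsf K(\eta)\,
\big(1+\tfrac12u^{\beta_\perp}\cos(\eta_1/u)\big).
\]
The last factor lies in $[1/2,3/2]$ and is $\beta_\perp$-H\"older uniformly in $u$. The derivatives
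of $\phi$ are $O(\phi)$, and $|\Diff^j\mathsf K|\lesssim(1-\|\eta\|^2)^{\vartheta-|j|}$ on the open
unit ball. Take $\bar L=C\phi(v)(1-\|\eta\|^2)^{\vartheta-\beta_\perp}$ with $C$ large. Then
\eqref{eq:holder} only involves $\|\eta'-\eta\|\le(1-\|\eta\|)/2$, and it follows from Leibniz's
rule. Also $\bar\Gamma\lesssim(1-\|\eta\|^2)^{-\beta_\perp}$, so
$\int\bar\Gamma^{\omega/\beta}\bar f\lesssim1$ whenever $\beta_\perp\omega/\beta<\vartheta+1$. The
conditions of Section~\ref{sec:model} thus hold uniformly in $u$. In the numerical example, take
$\vartheta=1/20$. Then \eqref{eq:holder} holds for all $w'$, and $\omega=1$ is allowed, while
\cite{BRR} requires $\omega>0.8$.

In the proof of Theorem~\ref{thm:main} we now have $\ve=\ve_n'$ and
$\xi_n=(\delta t)^{-d}\log^{2p-2}n$. Put $\lambda_*=(3\xi_n)^{-2/d}$ and choose
$u=\sqrt{\lambda_*}/(\delta\log n)$. Then $u^{\beta_\perp}$ is of the order of $\ve_n'$ divided by a
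power of $\log n$. The event $\{\min_i\lambda_i<\lambda_*\}$ has prior mass $O(e^{-3\xi_n})$, so its
posterior mass tends to zero by \eqref{eq:evidence}.

Outside this event, compare Fourier transforms at $\zeta=e_{d+1}/(\delta u)$. On the one hand,
\[
|\widehat{f_P}(\zeta)|\le e^{-\lambda_*\|\zeta\|^2/2}=e^{-(\log n)^2/2}.
\]
On the other hand, the usual Bessel function bound gives
$\widehat{\mathsf K}(e_1/u)=O(u^{\vartheta+1})$, so
\[
\widehat{f_0}(\zeta)\simeq\widehat{\mathsf K}(e_1/u)+\tfrac14u^{\beta_\perp}
\big(\widehat{\mathsf K}(0)+\widehat{\mathsf K}(2e_1/u)\big)\gtrsim u^{\beta_\perp}.
\]
Therefore $2\hel(f_P,f_0)\ge\|f_P-f_0\|_1\gtrsim u^{\beta_\perp}$, which proves the proposition.
\qed

\end{document}
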